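# A short proof that the fixed points of the state–effect adjunction are the reflexive spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Furber proved that the convex sets and effect algebras fixed by the state–effect adjunction are exactly the bases of reflexive base-norm spaces and the unit intervals of reflexive order-unit spaces. We prove both halves together from two short lemmas. The only theorem quoted in the proof is Hahn–Banach. No weak topology, compactness or completeness argument is used.

## 1. Previous work and what is new

Jacobs [8, Theorem 17] showed that maps into $[0,1]$ give a dual adjunction between abstract convex sets and effect algebras. Furber [4, Theorem 4.4] determined its fixed objects. His is the only proof of that theorem I know. It rests on four ingredients.

- **Two separate extension theorems** [4, Propositions 3.1, 3.2]. The one for bases builds on work of Gudder. The one for intervals passes through a monoid map, a group map, rational linearity, continuity and real linearity. Foulis, Jenčová and Pulmannová [3, Lemma 4.2, Theorem 4.4] prove it in similar stages.
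- **A Banach space of signed states on every effect algebra** [4, Lemma 4.1]. This uses a locally convex topology, Tychonoff's theorem, and results from Furber's thesis on closed cones and completeness.
- **A Banach space of signed effects on every convex set**, quoted from Ozawa [9].
- **The duality of base-norm and order-unit spaces**, also quoted. It is due to Grosberg–Krein [6], Edwards and Ellis. Recent accounts are [1, §2] and [2, Theorem 7.2.40].

Only the proof is new here. It makes three simplifications.

1. One lemma replaces both extension theorems. The extension is obtained in a single step, as the linear span of the graph.
2. Signed states are eliminated. A fixed convex set is the state space of an *order interval*, so arbitrary state spaces never need to be linearised. The topologies and completeness results in the second and third ingredients then become unnecessary.
3. One argument handles both the unit and the counit.

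We also prove the classical duality we need instead of quoting it. Section 6 shows that the proof uses a strictly weaker choice principle than the lemmas of [4] require.

Two devices are borrowed. Doubling a bounded error to show that it vanishes is folklore; compare Väisälä's proof of the Mazur–Ulam theorem [11]. Applying Hahn–Banach on $A\times A$ is a folklore route to the Grosberg–Krein decomposition. The comparison with the bidual, identity (1) below, is Furber's. The Smith-space variants in [4, §5] are separate results and are not treated here.

The one theorem we quote is the following.

> **Hahn–Banach.** Let $p$ be a sublinear function on a real vector space. A linear functional on a subspace that is dominated there by $p$ extends to a linear functional dominated by $p$ everywhere.

## 2. Definitions and statement

The definitions are those of [4]. Vector spaces are real, and positive cones satisfy $V_+\cap -V_+=\{0\}$.

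### The adjunction

A *convex set* is an algebra for the finite distribution monad, and its morphisms are the affine maps. Morphisms of *effect algebras* preserve $1$ and all defined sums.

For an object $Z$ of either category, $Z^\vee=\operatorname{Hom}(Z,[0,1])$ is an object of the other under pointwise operations. On morphisms, $(-)^\vee$ acts by precomposition. The unit and counit of the adjunction are both the natural evaluation map
$$e_Z:Z\to Z^{\vee\vee},\qquad e_Z(z)(f)=f(z).$$
Call $Z$ *fixed* if $e_Z$ is an isomorphism.

### The spaces

An *order-unit space* is an ordered vector space $A$ with an element $u\ge0$ such that $[-u,u]$ is absorbing, and such that $a\le u/n$ for all $n\ge1$ implies $a\le0$. Its norm is the gauge of $[-u,u]$. Put
$$K(A)=[0,u].$$
This is an effect algebra with top $u$, in which the sum $a+b$ is defined when $a+b\le u$. Morphisms of order-unit spaces are the positive linear maps preserving the unit.

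A *base-norm space* is an ordered vector space $E=E_+-E_+$ with a positive linear functional $\tau$, the *trace*, which is nonzero unless $E=0$. Put
$$K(E)=\{x\ge0:\tau(x)=1\}.$$
The absolutely convex hull $U$ of $K(E)$ must contain no line through $0$, and $E_+$ must be closed for the gauge of $U$, which is the norm. (The hull of $\emptyset$ is $\{0\}$.) Morphisms are the positive linear maps preserving the trace.

A *space* means a space of either kind. Every space $V$ has the following properties.

> **(P)** The gauge is a norm and $V_+$ is closed. The set $K(V)$ is bounded, convex and spans $V$. Every nonzero positive vector is a positive multiple of a point of $K(V)$.

To check this for $A$, note that $\|a\|=0$ gives $\pm a\le u/n$ for all $n$, so $a=0$. If $a$ is in the closure of $A_+$, then $-a\le u/n$ for all $n$, so $a\ge0$. The rest holds because $[-u,u]=2K(A)-u$ is absorbing.

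For $E\ne0$, the trace is nonzero on $E_+$, so there is some $b\in K(E)$. If $x\ge0$ and $\tau(x)=0$, then $tx=\frac12(b+2tx)-\frac12b\in U$ for all $t\ge0$, so $x=0$. Hence every nonzero $x\ge0$ has $x/\tau(x)\in K(E)$. The rest follows from the definition.

### The theorem

Let $V^*$ be the normed dual, ordered by the cone of positive functionals. Give $E^*$ the unit $\tau$, and give $A^*$ the trace $f\mapsto f(u)$. Lemma 2 shows that $V^*$ is then a space of the other kind. Write
$$r_V:K(V^*)\to K(V)^\vee$$
for restriction, and $J:V\to V^{**}$ for evaluation. As usual, $V$ is *reflexive* if $J$ is onto.

**Theorem (Furber).**

**(a)** *The functor $K$ is full and faithful, both from base-norm spaces to convex sets and from order-unit spaces to effect algebras.*

**(b)** *For every space $V$,*
$$r_V^\vee\circ e_{K(V)}=r_{V^*}\circ K(J).\tag{1}$$
*Moreover, $K(V)$ is fixed $\iff$ $J$ is an isomorphism of spaces $\iff$ $V$ is reflexive.*

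**(c)** *Every fixed convex set or effect algebra is isomorphic to $K(V)$ for a reflexive space $V$.*

*Hence $K$ gives equivalences of categories*
$$\{\text{reflexive base-norm spaces}\}\simeq\{\text{fixed convex sets}\},$$
$$\{\text{reflexive order-unit spaces}\}\simeq\{\text{fixed effect algebras}\}.$$

In the notation of [4], $r_E=[0,1]_{\rho_E}$ and $r_A=B(\xi_A)$. So the two cases of (1) are the two identities in [4, Theorem 4.4], and the statement above contains all of that theorem.

## 3. Extension

**Lemma 1.** *Let $V$ be a space, $W$ a normed space, and $f:K(V)\to W$ a bounded map. If $V$ is a base-norm space, assume that $f$ is affine. If $V$ is an order-unit space, assume that $f(a+b)=f(a)+f(b)$ whenever $a,b,a+b\in K(V)$. Then $f$ has a unique linear extension $V\to W$.*

*Proof.* Uniqueness holds because $K(V)$ spans $V$. If $K(V)$ is empty then $V=0$, so assume it is nonempty.

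*The map $f$ is affine in the order-unit case too.* Additivity gives $f(0)=0$ and $f(a/2)=f(a)/2$, so $f$ preserves midpoints. Fix $x,y\in K(V)$ and put
$$d(t)=f\big((1-t)x+ty\big)-(1-t)f(x)-tf(y),\qquad 0\le t\le1.$$
Then $d$ is bounded, preserves midpoints, and vanishes at $0$ and $1$. Each $t\in[0,1]$ is the midpoint of an endpoint and some $t'\in[0,1]$, so $d(t)=\frac12d(t')$. Thus $\sup\|d\|\le\frac12\sup\|d\|$, and $d=0$.

*The span of the graph is a graph.* The graph of $f$ is convex. By collecting positive and negative coefficients, its linear span in $V\times W$ is
$$L=\{(sx-ty,\ sf(x)-tf(y)) : s,t\ge0,\ x,y\in K(V)\}.$$
This subspace projects onto $V$. It is therefore the graph of a linear map, provided that $sx=ty$ implies $sf(x)=tf(y)$.

To prove this implication we may assume $s\le t$ and $t>0$. Then $y=\lambda x$ with $\lambda=s/t\in[0,1]$. In the base-norm case, applying $\tau$ gives $\lambda=1$. In the order-unit case, $f(y)=\lambda f(x)+(1-\lambda)f(0)$. In both cases $f(y)=\lambda f(x)$, as required. ∎

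## 4. Duality

**Lemma 2.** *For every space $V$, the dual $V^*$ is a space of the other kind, its norm as such is the dual norm, and $r_V$ is an isomorphism.*

*Proof.* By (P), linear functionals are determined and ordered by their values on $K(V)$. In particular $V^*_+\cap-V^*_+=\{0\}$. The cone $V^*_+$ is closed in the dual norm, being an intersection of closed half-spaces.

*The base-norm case, $V=E$.* For a linear functional $f$ and $t>0$,
$$\|f\|\le t\iff |f|\le t\text{ on }K(E)\iff -t\tau\le f\le t\tau .$$
So $[-\tau,\tau]$ is the dual unit ball. The archimedean condition holds pointwise on $K(E)$. Thus $E^*$ is an order-unit space with the dual norm.

Moreover, $K(E^*)$ consists of all linear functionals mapping $K(E)$ into $[0,1]$, so $r_E$ is bijective by Lemma 1. It sends $\tau$ to $1$. On both sides, sums are pointwise and are defined exactly when they are at most $1$ on $K(E)$. Hence $r_E$ is an isomorphism of effect algebras.

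*The order-unit case, $V=A$.* Every positive linear functional $g$ satisfies
$$|g(a)|\le g(u)\,\|a\|.\tag{2}$$
So $K(A^*)$ consists of all positive linear functionals with $g(u)=1$. By Lemma 1, $r_A$ is an affine bijection, hence an isomorphism.

It remains to show that the absolutely convex hull $U$ of $K(A^*)$ is the dual unit ball. This identifies the norm and gives all the remaining base-norm axioms. By (2), $U$ lies in the ball.

Conversely, let $\|f\|\le1$. The function
$$p(a,b)=\inf\{t>0: a\le tu,\ b\le tu\}$$
is sublinear on $A\times A$, and $p(a,-a)=\|a\|$. By Hahn–Banach, the functional $(a,-a)\mapsto f(a)$ extends to a linear functional $(a,b)\mapsto g(a)+h(b)$ dominated by $p$. Then
$$f=g-h,\qquad g(u)+h(u)\le p(u,u)\le1 .$$
Both $g$ and $h$ are positive, because $p(a,b)=0$ when $a,b\le0$. By (2), either $g=0$ or $g/g(u)\in K(A^*)$, and likewise for $h$. Hence $f\in U$. ∎

## 5. Proof of the theorem

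**(a)** Let $V$ and $W$ be spaces of the same kind. A morphism $K(V)\to K(W)$ is bounded, so Lemma 1 gives it a unique linear extension. This extension is positive by (P). In the order-unit case it preserves the unit, since $u\in K(V)$. In the base-norm case it preserves the trace on the spanning set $K(V)$, and hence everywhere.

**(b)** By Lemma 2, $V^{**}$ is a space of the same kind as $V$. The map $J$ is positive and preserves the unit or trace by definition. Both sides of (1) send $x\in K(V)$ to the function $f\mapsto f(x)$ on $K(V^*)$, so (1) holds.

Since $r_V$ and $r_{V^*}$ are isomorphisms, $K(V)$ is fixed if and only if $K(J)$ is an isomorphism. By (a), this holds if and only if $J$ is an isomorphism.

It remains to show that $J$ is an isomorphism whenever it is onto. It suffices to prove that $Jx\ge0$ implies $x\ge0$, since then $J$ is injective and its inverse is positive.

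Let $x\notin V_+$. The function $q=\operatorname{dist}(\,\cdot\,,V_+)$ is sublinear, vanishes on $V_+$, and satisfies $0\le q\le\|\cdot\|$. Also $q(x)>0$, because $V_+$ is closed. Hahn–Banach extends $tx\mapsto tq(x)$ to a linear functional $f\le q$. Then $-f\in V^*_+$ and $(Jx)(-f)<0$, so $Jx\not\ge0$.

**(c)** For a convex set $X$, let $A_X$ be the vector space of bounded affine functions $X\to\mathbb R$. With the pointwise order and the constant function $1$, it is an order-unit space, and $K(A_X)=X^\vee$ by definition. So for every effect algebra $M$ and every convex set $X$,
$$M^{\vee\vee}=K(A_{M^\vee}),\qquad X^{\vee\vee}=K(A_X)^\vee\cong K(A_X^*),$$
where the last step is Lemma 2.

A fixed object $Z\cong Z^{\vee\vee}$ is therefore isomorphic to some $K(V)$. By naturality of $e$, this $K(V)$ is fixed. By (b), $V$ is reflexive. ∎

## 6. The proof uses strictly less

The argument above is valid in ZF set theory with Hahn–Banach as its only choice principle. Even the quasi-inverse functors need no choice, since they are $M\mapsto A_{M^\vee}$ and $X\mapsto A_X^*$.

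The omitted [4, Lemma 4.1] is not provable in that theory, assuming ZF is consistent. That lemma gives every state space $M^\vee$ a compact topology in which all evaluations are continuous. For a set $I$, take the effect algebra
$$M=\{0,1\}\cup\{a_i,a_i^\perp:i\in I\},$$
whose only sums of nonzero elements are $a_i+a_i^\perp=a_i^\perp+a_i=1$. Then $M^\vee=[0,1]^I$, so the lemma implies that every cube is compact in the product topology. Over ZF, that statement is equivalent to the Boolean prime ideal theorem [7, Theorem 4.70]. Pincus [10] proved that Hahn–Banach does not imply the Boolean prime ideal theorem.

Compactness is therefore not needed for the reflexive characterisation. It has a real role in the dualities for non-reflexive spaces, discussed in [4, §5] and [5].
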